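\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\sH}{\mathsf H}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{The Optimal Lieb--Robinson Velocity of Strongly Disordered Quantum Spin Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spin-$\frac12$ systems on $\Z^d$ in a random field, perturbed by a finite-range interaction of strength $\eps$. For every dimension and every interaction, we prove that information propagates with velocity at most $\exp(-c\log^2(1/\eps))$, and that most spins are frozen for times of the inverse order. For $d\ge2$ the velocity bound is optimal up to the constant $c$. We construct one translation invariant finite-range interaction, independent of $\eps$ and of the disorder, whose velocity is almost surely at least $\exp(-C\log^2(1/\eps))$.
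\end{abstract}

\tableofcontents

\section{Introduction}

Strong disorder slows down the dynamics of interacting quantum systems. Whether it stops propagation altogether is the problem of many-body localization. In two or more dimensions localization is expected to be only a long transient, which raises a quantitative question: how much slowness does disorder guarantee?

We study this question for the Hamiltonians
\begin{equation}\label{H}
H=H_0+\eps V,\qquad H_0=\sum_{x\in\Z^d}\big(h_xN_x+D_x\big),\qquad N_x=\tfrac12\big(1+\sigma^{(3)}_x\big).
\end{equation}
The fields $h_x$ are independent and random, $\sum_xD_x$ is a classical finite-range interaction of any fixed size, and $V$ is a finite-range quantum interaction. The Lieb--Robinson theorem \cite{LR} bounds the velocity of information by $O(\eps)$. McDonough, Lemm and Lucas \cite{MLL} proved that, in any dimension, the velocity is in fact smaller than every power of $\eps$. We determine its true worst-case size. With $\lambda:=\log(1/\eps)$, we show that almost surely
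\begin{itemize}
\item[(i)] the velocity is at most $e^{-c\lambda^2}$, for every $d\ge1$ and every $V$;
\item[(ii)] the velocity is at least $e^{-C\lambda^2}$, for every $d\ge2$ and one fixed translation invariant interaction $V^*$, when $D_x=0$ and the fields are uniform on $[-1,1]$.
\end{itemize}
Thus the optimal power of the logarithm is $2$, in all dimensions $d\ge2$.

\medskip\noindent\textbf{Localization and slow dynamics.}
Many-body localization was predicted in \cite{BAA}; see \cite{Hu} for a mathematical introduction. A zero-velocity bound holds for the disordered XY chain \cite{HSS}. For interacting chains, Imbrie \cite{Im} constructed local integrals of motion under an assumption on level statistics, and \cite{DGHP} proves the absence of normal heat conduction without it. For $d\ge2$, the heuristic avalanche argument \cite{DH17} predicts that localization is unstable. Results weaker than localization, but valid beyond every order in $\eps$, are obtained from finite normal forms. We mention \cite{DH14}, the papers \cite{DHMP} and \cite{Sun} on random and quasi-periodic chains, and \cite{MLL}.

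\medskip\noindent\textbf{Main novelties and related literature.}
The closest work is \cite{MLL}. To our knowledge, the velocity obtained there has the form $\exp(-c\lambda^{p})$ with $p\le1+1/d$, and no matching lower bound is given. The improvement in (i) therefore concerns $d\ge2$, which is also the range of (ii).

Our starting point is the method of Gallone and Langella \cite{GL}, which builds on \cite{ADHH,DV}. They treat driven perturbations of $J\cdot N$, where $N$ is a finite family of commuting number operators and $J$ is Diophantine. Their normal form acts on strongly local operators, uses norms that weigh the volume of the support, and solves the homological equation in the Fourier modes of the torus action generated by $N$. We apply this idea with one number operator per site and with random frequencies. No global Diophantine condition can hold then. However, a term of volume $n$ only meets $C^n$ small divisors, whatever the dimension. This allows us to reach order $n\sim\lambda$ away from a sparse random set. To pass through that set we use a self-avoiding Lieb--Robinson expansion, an idea due to Chen and Lucas \cite{CL}.

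The construction for (ii) shows that the resonances which stop the normal form can really transmit a signal. It uses several known ideas: Hamiltonians programmed by conserved spins \cite{NW}, Feynman's clock \cite{Fe}, random subset sums \cite{Lu}, dynamic renormalization \cite{GM}, and transport generated by a single reflectionless energy \cite{JSS}. That surrounding spins can shift a transition into resonance is the heuristic of spectral diffusion \cite{GMPB}. The new step is a rigorous scheme that tunes a transition of order $O(\lambda)$ to precision $\eps^{O(\lambda)}$ with finitely many local couplings, together with a feedback that keeps errors from accumulating along an infinite path.

\medskip\noindent\textbf{Structure of the work.}
Section \ref{s:main} states the results. Section \ref{s:nf} states the two propositions behind them and explains the ideas. Section \ref{s:prel} collects the tools, Section \ref{s:proofs} proves the propositions, and Section \ref{s:dyn} derives the theorems. Two auxiliary lemmas are proved in the Appendix.

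\medskip\noindent\textbf{Notation.}
We write $|x|$ for the supremum norm on $\Z^d$, and $B_r(\cdot)$ for the $r$-neighbourhood of a point or a set. Adjacency and connectedness refer to this norm. ``Diagonal'' refers to the basis of spin configurations. The constants $c,C>0$ may change from line to line and never depend on $\eps$. We always take $\eps$ sufficiently small.

\section{Setting and Main Results}\label{s:main}

Each site of $\Z^d$ carries a spin $\frac12$. In \eqref{H} we write $V=\sum_xV_x$ and assume:
\begin{itemize}
\item[(H.i)] $D_x$ and $V_x$ are self-adjoint, supported in $B_R(x)$, and of norm at most $J$;
\item[(H.ii)] $D_x$ is diagonal and deterministic;
\item[(H.iii)] the $h_x\in[-1,1]$ are i.i.d., with a density bounded by $\varrho$.
\end{itemize}
The \emph{parameters of the system} are $d,R,J,\varrho$. For finite $\Lambda$ let
\[
H_\Lambda=\sum_{x\in B_{4R}(\Lambda)}h_xN_x+\sum_{x\in B_{3R}(\Lambda)}D_x+\eps\sum_{x\in\Lambda}V_x .
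\]
The dynamics $\tau_t(A)$ of a local observable is the norm limit of $e^{\ii tH_\Lambda}Ae^{-\ii tH_\Lambda}$ as $\Lambda\uparrow\Z^d$. We set
\[
\mathcal C(x,y,t):=\sup\big\{\|[A,\tau_t(B)]\|:\ A\text{ acts on }x,\ B\text{ acts on }y,\ \|A\|,\|B\|\le1\big\}.
\]
The \emph{Lieb--Robinson velocity} $v_{\rm LR}$ is the infimum of all $v>0$ such that, for every $a>0$,
\begin{equation}\label{vlr}
\lim_{r\to\infty}\sup\big\{\mathcal C(x,y,t):\ |x-y|\ge\max(v|t|,\,a|x|,\,r)\big\}=0 .
\end{equation}
The condition $|x-y|\ge a|x|$ is needed because, far enough from the origin, there are arbitrarily large regions where the field is almost constant. Compare \cite{BEGG}.

\subsection{Slow Propagation}

\begin{theorem}[Upper bound]\label{t:up}
Assume \textnormal{(H.i)--(H.iii)}. There are $\eps_0,c,C>0$, depending only on the parameters of the system, such that the following holds for $0<\eps<\eps_0$, with $v_\eps:=e^{-c\lambda^2}$.
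\begin{itemize}
\item[(i)] There are random variables $\Gamma_x$, not depending on $V$, with $\mathbb E\,\Gamma_x\le C$, such that almost surely, for all $x,y,t$,
\[
\mathcal C(x,y,t)\le\Gamma_x\exp\Big(-\frac{|x-y|-v_\eps|t|}{\lambda}\Big).
\]
\item[(ii)] For each $x$, outside an event of probability at most $\eps^{1/9}$,
\[
\|\tau_t(N_x)-N_x\|\le\eps^{1/3}+v_\eps|t|\qquad\text{for all }t .
\]
\end{itemize}
\end{theorem}

\subsection{Ballistic Propagation}

\begin{theorem}[Lower bound]\label{t:low}
Let $d\ge2$, let $D_x=0$, and let $h_x$ be uniform on $[-1,1]$. There are a translation invariant finite-range interaction $V^*$, independent of $\eps$ and $h$, and constants $\eps_0,C>0$ with the following property. For each $0<\eps<\eps_0$, almost surely there are sites $x_k,y_k$ and times $t_k>0$ such that $|x_k-y_k|\to\infty$, the ratio $|x_k|/|x_k-y_k|$ is bounded, and
\[
|x_k-y_k|\ge e^{-C\lambda^2}t_k,\qquad \mathcal C(x_k,y_k,t_k)\ge e^{-C\lambda^2}.
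\]
\end{theorem}

\begin{corollary}\label{c:main}
Under \textnormal{(H.i)--(H.iii)} and for small $\eps$, almost surely $v_{\rm LR}\le e^{-c\lambda^2}$. In the setting of Theorem \ref{t:low}, almost surely
\[
e^{-C\log^2(1/\eps)}\le v_{\rm LR}\le e^{-c\log^2(1/\eps)} .
\]
\end{corollary}

Some comments are in order.
\begin{itemize}
\item The two theorems match in a strong sense. The upper bound has exponential tails and allows $V$ to depend on the disorder. The lower bound uses a fixed interaction, and its commutator does not decay with the distance.
\item In particular, for $d\ge2$ there is no logarithmic light cone in operator norm that holds for all weak finite-range interactions.
\item The interaction $V^*$ is designed for the purpose, and the signal travels in special states. We make no claim about thermalization of typical states, about lower bounds for generic $V$, or about lower bounds in $d=1$.
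\end{itemize}

\subsection{Applications: Heisenberg and Ising Models}

Theorem \ref{t:up} covers the random-field XXZ model on $\Z^d$ with flip-flop amplitude $\eps$ and any fixed Ising coupling, which is placed in $D_x$. It also covers the random-field Ising model in a transverse field $\eps$. In both models, up to time $e^{c\lambda^2}$, the expected commutator $\mathbb E\,\mathcal C(x,y,t)$ is at most $Ce^{-|x-y|/\lambda}$. Up to time $\eps e^{c\lambda^2}$, each spin retains its initial magnetization with high probability, for all initial states at once.

\section{Normal Form and Tuning Results}\label{s:nf}

We consider operators with a given decomposition $A=\sum_SA_S$ over finite connected sets, with $A_S$ supported in $S$, and we use the norms of \cite{ADHH,GL}:
\[
\|A\|_\kappa:=\sup_x\sum_{S\ni x}e^{\kappa|S|}\|A_S\| .
\]
Let $S^\circ:=\{y:B_{2R}(y)\subset S\}$. Following \cite{DV,GL}, we call $A$ \emph{strongly local} if $[A_S,N_y]=0$ whenever $y\notin S^\circ$. The interaction $V$ is strongly local if we assign $V_x$ to $S=B_{3R}(x)$.

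Let $\sigma,\sigma'$ be configurations on $S$ that agree outside $S^\circ$. The difference $\Delta_S(\sigma,\sigma')$ between the $H_0$-energies of $\sigma'$ and $\sigma$ does not depend on the spins outside $S$. Put $n_*:=\lfloor c_0\lambda\rfloor$, where $c_0\le\frac14$ is a small constant depending on the parameters of the system. We call a site $x$ \emph{resonant} if $|\Delta_S(\sigma,\sigma')|<\eps^{1/4}$ for some connected $S\ni x$ with $|S|\le n_*$ and some such pair $\sigma\ne\sigma'$.

\begin{proposition}[Normal form]\label{p:nf}
For every $h$ and every finite $\Lambda$ there is a unitary $Y=e^{\ii G_{n_*-1}}\cdots e^{\ii G_0}$ such that $YH_\Lambda Y^*=H_\eff+W$, where:
\begin{itemize}
\item[(a)] $H_\eff$ is a sum of terms with supports of diameter less than $n_*$, and each term either is diagonal or has a resonant site in its support;
\item[(b)] $\|W\|_{n_*/2}\le\eta:=e^{-n_*^2/2}$;
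\item[(c)] the $G_j$ are self-adjoint and $\|G_j\|_{n_*}\le\eps^{3/8+j/4}$.
\end{itemize}
\end{proposition}

For the lower bound put $n:=\lceil C_0\lambda\rceil$, where $C_0\geq1$ is a large absolute constant, and $\zeta:=\eps^{116n}$.

\begin{proposition}[A transparent chain]\label{p:chain}
In the setting of Theorem \ref{t:low}, almost surely there are, for $m\ge1$, finite sets $\Omega_m$, distinct points $a_m,b_m\in\Omega_m$, real symmetric matrices $\sH_m$ on $\ell^2(\Omega_m)$, numbers $\beta_m\in\mathbb C$, and sites $x_m,y_m$, with the following properties.
\begin{itemize}
\item[(a)] For every $M$ and all large $\Lambda$, $H_\Lambda$ has an invariant subspace $\ell^2(\Omega_1\sqcup\dots\sqcup\Omega_M)$ on which it equals a constant plus
\[
\sH:=\bigoplus_{m=1}^M\sH_m-\eps\sum_{m=2}^M\big(\kb{a_m}{b_{m-1}}+\kb{b_{m-1}}{a_m}\big).
\]
\item[(b)] One has $\beta_1=\ii\zeta$ and $\im\beta_m\ge\zeta\eps^n$. The matrix $\mathsf G_m:=(\sH_m-\beta_m\kb{a_m}{a_m})^{-1}$ exists, $\|\mathsf G_m\|\le\eps^{-115n}$, and
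\[
\beta_{m+1}=\eps^2\mathsf G_m(b_m,b_m),\qquad \im\beta_{m+1}=\eps^2|\mathsf G_m(a_m,b_m)|^2\im\beta_m .
\]
\item[(c)] Let $P_m$ be the projection onto $\Omega_m\sqcup\dots\sqcup\Omega_M$. For $2\le m\le m'\le M$,
\[
\|P_{m'}e^{-\ii t\sH}(1-P_m)\|\le\mathcal C(x_m,y_{m'},t).
\]
Moreover $\sup_m|x_m|/m<\infty$, and $|x_m-y_{m'}|\ge m'-m$ whenever $m'-m\ge4$.
\end{itemize}
\end{proposition}

\subsection{Ideas of the Proofs}

Among the transitions of order $k$ near a given site, the smallest energy mismatch is about $C^{-k}$. It reaches a power of $\eps$ when $k\sim\lambda$, and a transition of this order has amplitude $\eps^{k}=e^{-O(\lambda^2)}$. This is the origin of Proposition \ref{p:nf}.

To transmit a signal, a mismatch of size $\eps^{O(1)}$ is not enough. It must be as small as the amplitude, so about $\lambda^2$ binary digits have to be tuned. The choice of the flipped spins supplies only $O(\lambda)$ of them. In two dimensions the remaining ones are available in the transverse direction. We attach $n$ transverse chains, called probes, to the transition. A modification of a probe at depth $r$ shifts the energy by about $\eps^{2r+2}$. Each depth offers $n$ independent binary choices, enough to reduce the mismatch by a factor $\eps^2$. Depth $O(n)$ then gives the required precision. The target of each tuning is chosen in response to the preceding ones, so that one current-carrying solution of $\sH u=0$ stays bounded along the entire path.

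\section{Local Operators, Programs and Their Properties}\label{s:prel}

\subsection{General Properties}

We decompose a commutator by assigning $[A_S,B_{S'}]$ to $S\cup S'$ when $S\cap S'\neq\emptyset$. This preserves strong locality, because $S^\circ\cup S'^\circ\subset(S\cup S')^\circ$. The next lemma is a version of \cite[Lemma 4.1]{ADHH}.

\begin{lemma}\label{l:comm}
If $\kappa\ge0$ and $\|G\|_{\kappa+1}\le\frac18$, then $\|e^{\ii G}Be^{-\ii G}-B\|_\kappa\le8\|G\|_{\kappa+1}\|B\|_{\kappa+1}$.
\end{lemma}
\begin{proof}
Distinguishing the cases $x\in S$ and $x\in S'$, and using $|S|\le e^{s|S|}/(es)$, we get $\|[G,B]\|_{\kappa}\le\frac4{es}\|G\|_{\kappa+s}\|B\|_{\kappa+s}$. Iterate this $k$ times with $s=1/k$. Since $(k/e)^k\le k!$, the $k$-fold commutator has norm at most $k!\,(4\|G\|_{\kappa+1})^k\|B\|_{\kappa+1}$. Now sum the exponential series.
\end{proof}

\begin{lemma}\label{l:res}
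The event that $x$ is resonant depends only on the fields in $B_{n_*}(x)$. If $c_0$ is small, its probability is at most $\eps^{1/8}$.
\end{lemma}
\begin{proof}
There are at most $C^{n_*}$ triples $(S,\sigma,\sigma')$. For each of them, $\Delta_S(\sigma,\sigma')$ is the sum of some $\pm h_y$ and a quantity independent of $h_y$. So the probability is at most $2\varrho C^{n_*}\eps^{1/4}$.
\end{proof}

The following variant of the bound in \cite{CL} is proved in the Appendix.

\begin{lemma}\label{l:saw}
Let $\mathcal U$ be the propagator on $[0,T]$ of a finite sum $\sum_i\Phi_i(s)$ of piecewise continuous self-adjoint operators, with $\Phi_i(s)$ supported in $X_i$ and $\|\Phi_i(s)\|\le f_i$. If $A$ and $B$ are supported in $X$ and $X'$, then
\[
\|[A,\mathcal U^*B\,\mathcal U]\|\le2e^{2T}\|A\|\|B\|\sum_{\rm chains}f_{i_1}\cdots f_{i_k}.
\]
A chain is a sequence of $k\ge0$ distinct indices with the following properties, where $X_{i_0}:=X$. Each $X_{i_l}$ meets $X_{i_{l-1}}$ and misses $X_{i_0},\dots,X_{i_{l-2}}$, and $X_{i_k}$ meets $X'$. A chain is determined by its set of indices.
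\end{lemma}

\subsection{The Interaction $V^*$}\label{ss:V}

From here to the end of the section we are in the setting of Theorem \ref{t:low}. Let $K$ be an absolute constant, fixed in Section \ref{ss:eig}. Tile the plane $\Z^2\times\{0\}$ by $L\times L$ \emph{cells}. In each cell, the bottom row and the left column form the \emph{frame}. The other sites of the second row and of the second column are \emph{guards}. Among the remaining sites we choose $K+4$ \emph{working} sites.

A \emph{move} anchored at a cell is an operator
\[
-g\big(\kb{\sigma}{\sigma'}+\kb{\sigma'}{\sigma}\big),\qquad g\in\{\tfrac12,1,2\},
\]
where $\sigma\ne\sigma'$ are configurations of some set of working spins in that cell and its eight neighbours. The number of moves anchored at a cell depends only on $K$. We take $L$ so large that each move $\mu$ can be given its own \emph{switch} site $s(\mu)$ among the unused sites of the cell. For the cell with lower left corner $0$ we define
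\begin{equation}\label{Vstar}
V^*_0:=\prod_{z\in\rm frame}N_z\ \sum_\mu N_{s(\mu)}\,\mu ,
\end{equation}
and we let $V^*_x$ be its translate by $x$, for \emph{every} $x\in\Z^d$. This is a translation invariant finite-range interaction that involves neither $\eps$ nor $h$.

A \emph{program} is a finite set $\mathcal P$ of moves anchored at cells of the tiling. Put all frames of the tiling and the switches of $\mathcal P$ up, and all other non-working spins of $\Z^d$ down. If $x$ is not the lower left corner of a cell, the frame tested by $V^*_x$ contains a guard or lies outside the plane. Then $V_x^*$ vanishes on these states. They therefore span an invariant subspace, on which, for large $\Lambda$,
\begin{equation}\label{prog}
H_\Lambda=\text{const}+\sum_{x\text{ working}}h_xN_x+\eps\sum_{\mu\in\mathcal P}\mu .
\end{equation}
The program is part of the state, so we may choose it depending on $h$.

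We call a spin \emph{excited} or \emph{relaxed} according to whether $h_xN_x$ takes its higher or its lower value. The excitation energies $w(x):=|h_x|$ are independent and uniform on $[0,1]$.

\subsection{The Program of a Box}\label{ss:box}

Group the cells into square \emph{boxes} of $100n\times100n$ cells. We will follow a path of boxes that steps to the right or upwards. If a box is entered from the left, its \emph{base line} is its top row, read from left to right. If it is entered from below, its base line is its right column, read from bottom to top. In both cases the base line ends next to the beginning of the following one.

Label the cells of a box by $(i,r)$, where $i\in\{1,\dots,100n\}$ is the position along the base line and $r\ge0$ is the distance from it. Put $N:=114n$ and $r_*:=60n$. We use the following distinct working spins.
\begin{itemize}
\item \emph{Clock spins} $c_1,\dots,c_N$. The spin $c_j$ lies in the cell $(j,0)$ if $j\le7n$, in $(14n+1-j,0)$ if $7n<j\le14n$, and in $(j-14n,0)$ if $j>14n$.
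\item \emph{Ballast spins}, $K$ in each cell $(j,0)$ with $2\le j\le n+1$.
\item For $n<i\le5n$, a \emph{flag} $f_i$ in $(i,0)$, and a \emph{spine spin} and a \emph{leaf spin} in each cell $(i,r)$ with $1\le r\le r_*$.
\end{itemize}
With probability at least $1-Ce^{-cn}$ the following three conditions hold.
\begin{itemize}
\item[(B.i)] There is $j_0\in(6n,8n)$ with $w(c_{j_0})\ge\frac12$ and $w(c_{j_0+1})\ge\frac12$.
\item[(B.ii)] There is a set $I$ of $n$ indices $i$ with $w(f_i)\ge\frac12$.
\item[(B.iii)] $\sum_{j>8n}w(c_j)\ge40n$.
\end{itemize}
We assume them, and fix the first such $j_0$ and $I$. The program of the box depends on two further choices: a set of \emph{selected} ballast spins and a set of \emph{attached} leaves.

\medskip\noindent\textbf{The clock.}
Initially the ballast spins and $c_1,\dots,c_{j_0}$ are excited, and all other working spins are relaxed. A spin is \emph{flipped} if it differs from its initial state. \emph{Step $j$} is the move, with $g=1$, that flips $c_j$, or flips it back, under the following conditions:
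\begin{itemize}
\item $c_{j-1}$ is flipped and $c_{j+1}$ is not. Here $c_0$ and $c_{N+1}$ are the last clock spin of the previous box and the first clock spin of the next box.
\item If $j\in\{i,14n+1-i\}$ with $i\in I$, the flag $f_i$ is relaxed.
\end{itemize}
For $2\le j\le n+1$, the same move also flips the selected ballast spins of the cell $(j,0)$.

The clock is in state $j$ when exactly $c_1,\dots,c_j$ are flipped. Let $e_0$ be the energy before step $1$. The energy $e_j$ of state $j$ is non-increasing for $j\le j_0$ and non-decreasing afterwards. By (B.i), $e_j\ge e_{j_0}+\frac12$ for $j\ne j_0$.

\medskip\noindent\textbf{The probes.}
Let $\mathcal T$ be the tree formed by the path $0,1,\dots,r_*$ together with a leaf $r'$ at each vertex $r\ge1$. For $i\in I$, probe $i$ is at $0$ if its flag, spine and leaf spins are all relaxed. It is at $r$, or at $r'$, if exactly the flag and the spine spin, or the leaf spin, of the cell $(i,r)$ are excited. The energies are $u_0=0$ and $u_v\in[\frac12,2]$ for $v\ne0$.

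The edge $\{0,1\}$ is implemented by the move that excites, or relaxes, $f_i$ and the first spine spin together. It is conditioned on $c_i$ being flipped and $c_{14n+1-i}$ not being flipped. The other edges are implemented by moves that exchange an excited and a relaxed spin. The edge $\{r,r'\}$ is included, with $g=1$, only if that leaf is attached. On the edge $\{r-1,r\}$ we choose $g_r\in\{\frac12,2\}$ so that
\begin{equation}\label{kap}
\kappa_r:=\prod_{k=1}^rg_k/u_k\in[\tfrac14,4].
\end{equation}
For this it suffices to take $g_r=\frac12$ if $\kappa_{r-1}\ge1$, and $g_r=2$ otherwise. Let $\sH^{(i)}$ be the matrix on $\ell^2(\mathcal T)$ with diagonal entries $u_v$ and entries $-\eps g$ on the included edges.

\medskip\noindent\textbf{The Hamiltonian of the box.}
The moves of the box preserve the set of configurations
\[
\Omega:=\big\{(j,p)\in\{1,\dots,N\}\times\mathcal T^I:\ p_i=0\text{ unless }i\le j\le14n-i\big\}.
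\]
Put $a:=(1,0)$, $o:=(j_0,0)$ and $b:=(N,0)$. Let $\sH_{\rm cl}$ be the tridiagonal matrix with diagonal $e_1,\dots,e_N$ and off-diagonal entries $-\eps$. By construction, the Hamiltonian $\sH_{\rm box}$ on $\ell^2(\Omega)$ is the restriction to $\Omega$ of
\begin{equation}\label{sum}
\sH_{\rm cl}+\sum_{i\in I}\sH^{(i)}\qquad\text{on }\ell^2(\{1,\dots,N\}\times\mathcal T^I).
\end{equation}
The definition of $\Omega$ imposes no constraint when $|j-j_0|\le n$.

An \emph{input} of the box is a pair $(e_0,\beta)$. We call it \emph{admissible} if
\begin{equation}\label{adm}
39n\le e_0\le115n,\qquad|\beta|\le\eps,\qquad\zeta\eps^n\le\im\beta\le\zeta\eps^{-n}.
\end{equation}
For such an input we set $\widehat\sH:=\sH_{\rm box}-(\operatorname{Re}\beta)\kb aa$. Let $E$ be the lowest eigenvalue of $\widehat\sH$. Let $E^\infty$ be the lowest eigenvalue of \eqref{sum}, with $e_1$ replaced by $e_1-\operatorname{Re}\beta$. Then $E^\infty$ is the sum of the lowest eigenvalues of the clock and of the $n$ probes.

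Both operators have the form $\mathsf D-T_1-T_2$. The matrix $\mathsf D$ is diagonal, with $\mathsf D(o)=e_{j_0}$ and $\mathsf D(v)\ge\mathsf D(o)+\frac14$ for $v\ne o$. The hopping matrices $T_1$ of the clock and $T_2$ of the probes have nonnegative entries, and $\|T_1\|+\|T_2\|\le7n\eps$. We put $q:=112n\eps$.

\subsection{The Lowest Eigenvalue of a Box}\label{ss:eig}

\begin{lemma}\label{l:loc}
\begin{itemize}
\item[(i)] One has $|E-e_{j_0}|\le\frac18$. Changing the selected ballast changes $E-e_{j_0}$ by at most $\eps^n$.
\item[(ii)] Changing the attached leaves at depth $r\le r_*$ changes $E-E^\infty$ by at most $\eps^{2r+n}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $|z_1|,|z_2|\le1/q$ we have $\|z_1T_1+z_2T_2\|\le\frac1{16}$. Hence $\mathsf D-z_1T_1-z_2T_2$ has exactly one eigenvalue within $\frac18$ of $\mathsf D(o)$. It is analytic in $(z_1,z_2)$, and at $(1,1)$ it is the lowest eigenvalue. Its distance from $\mathsf D(o)$ is the contour integral
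\[
\frac1{2\pi\ii}\oint_{|\xi|=1/8}\xi\,\operatorname{Tr}\big(\xi+\mathsf D(o)-\mathsf D+z_1T_1+z_2T_2\big)^{-1}d\xi .
\]
Expand the resolvent in a Neumann series. The coefficient of $z_1^kz_2^l$ is a sum over closed walks with $k$ clock steps and $l$ probe steps. Walks that avoid $o$ contribute zero, by Cauchy's theorem. The contribution of a walk depends only on the hopping amplitudes and on the values of $\mathsf D-\mathsf D(o)$ along it.

A closed walk through $o$ with $k<2n$ stays in the region $|j-j_0|<n$. There it sees neither the ballast nor the constraint defining $\Omega$. So the difference in (i) is divisible by $z_1^{2n}$. By the Schwarz lemma it is at most $q^{2n}\le\eps^n$ at $(1,1)$.

A closed walk through $o$ with $l<2r$ uses no leaf at depth $r$. So the alternating sum of four eigenvalues in (ii) is divisible by $z_1^{2n}z_2^{2r}$. It is bounded by $\frac12$ on the bidisc, and therefore by $q^{2n+2r}$ at $(1,1)$. Finally, $q^{2n+2r}\le\eps^{2r+2n}(112n)^{122n}\le\eps^{2r+n}$, because $n=O(\lambda)$.
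\end{proof}

\begin{lemma}\label{l:leaf}
Fix a probe and its attached leaves at depths less than $r$, and suppose that no other leaf is attached. Attaching the leaf $r'$, of energy $u$, lowers the lowest eigenvalue of the probe by $\eps^{2r+2}X(u)$, where $X(u)$ and $-X'(u)$ lie in $[\frac1{65},65]$ for $u\in[\frac12,2]$.
\end{lemma}
\begin{proof}
Let $u\ge\frac12$ be arbitrary. Let $\nu(u)=O(\eps)$ be the lowest eigenvalue, which is simple, and let $\psi$ be its eigenvector. Solve the eigenvalue equation from the ends of the tree towards the root. Denoting by $\bar v$ the parent of $v$, we find $\psi(v)=\alpha_v\psi(\bar v)$, with
\[
\alpha_v=\frac{\eps g_v}{u_v-\nu-\eps\sum_{\bar s=v}g_s\alpha_s}=\frac{\eps g_v}{u_v}\big(1+O(\eps)\big).
\]
Here $g_v$ is the coupling of the edge $\{\bar v,v\}$, which is zero for an unattached leaf. With $\psi(0)=1$, this gives $\|\psi\|^2=1+O(\eps^2)$ and $\psi(r')=\eps^{r+1}\kappa_ru^{-1}(1+O(n\eps))$. By first order perturbation theory,
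\[
\nu'(u)=\eps^{2r+2}\kappa_r^2u^{-2}\big(1+O(n\eps)\big),
\]
uniformly in $u\ge\frac12$. As $u\to\infty$, $\nu(u)$ tends to the eigenvalue without the leaf. Integrating from $u$ to $\infty$ and using \eqref{kap} proves the claim.
\end{proof}

Call a random variable \emph{spread} if it takes values in $[0,65]$ and its law dominates $\frac1{65}$ times the Lebesgue measure on some interval of length $\frac1{65}$. The variables $w(x)$ are spread. By Lemma \ref{l:leaf}, so is $X(u)$ when $u$ is uniform on a unit interval in $[\frac12,2]$. The next lemma is derived from \cite{Lu} in the Appendix.

\begin{lemma}\label{l:subset}
There is an absolute constant $\alpha\in(0,1)$, and for each $\theta>0$ a constant $C_\theta$, with the following property. Let $X_1,\dots,X_m$ be independent and spread. Let $0<\xi<\frac12$, $m\ge C_\theta\log(1/\xi)$ and $t\in[\theta m,\alpha m]$. Then, with probability at least $1-\xi$, some subset of the $X_i$ has a sum within $\xi$ of $t$.
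\end{lemma}

We now fix $K:=\lceil116/\alpha\rceil$, $\theta:=\min(30/K,\alpha/4)$ and $C_0:=\max(1,4C_\theta)$.

\section{Proof of Normal Form and Tuning Results}\label{s:proofs}

\subsection{The Normal Form}

\begin{proof}[Proof of Proposition \ref{p:nf}]
Here $H_0$ denotes the diagonal part $H_\Lambda-\eps\sum_{x\in\Lambda}V_x$. Put $\kappa_j:=2n_*-j$. We construct unitarily equivalent operators $H_0+Z_j+Q_j$, for $0\le j\le n_*$, with $Z_j$ and $Q_j$ strongly local and
\begin{equation}\label{ind}
\|Q_j\|_{\kappa_j}\le\eps^{3/4+j/4},\qquad\|Z_j\|_{\kappa_j}\le\sum_{i<j}\eps^{3/4+i/4}\le2\eps^{3/4}.
\end{equation}
All supports will be unions of cubes $B_{3R}(x)$ with $x\in\Lambda$. The energy differences $\Delta_S$ are thus the same as in infinite volume.

Start with $Z_0=0$ and $Q_0=\eps\sum_{x\in\Lambda}V_x$. If $c_0$ is small, then $\|Q_0\|_{2n_*}\le C\eps e^{2n_*(6R+1)^d}\le\eps^{3/4}$.

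At step $j$, write $Q_j=Q^\sharp+Q^\flat$. The operator $Q^\sharp$ collects the off-diagonal parts of those terms $(Q_j)_S$ for which $|S|\le n_*$ and $S$ contains no resonant site. Then $\|Q^\flat\|_\kappa\le\|Q_j\|_\kappa$ and $\|Q^\sharp\|_\kappa\le2\|Q_j\|_\kappa$. The homological equation $\ii[G_j,H_0]+Q^\sharp=0$ has the strongly local self-adjoint solution
\[
\langle\sigma|(G_j)_S|\sigma'\rangle=\frac{\ii\,\langle\sigma|Q^\sharp_S|\sigma'\rangle}{\Delta_S(\sigma,\sigma')},
\]
where the entry is zero if the numerator is zero. Comparing operator and Hilbert--Schmidt norms on the spins in $S$, we obtain
\[
\|G_j\|_{\kappa_j}\le2^{n_*/2}\eps^{-1/4}\|Q_j\|_{\kappa_j}\le\eps^{-3/8}\|Q_j\|_{\kappa_j}.
\]
This gives (c). Conjugation by $e^{\ii G_j}$ produces $H_0+Z_{j+1}+Q_{j+1}$, with $Z_{j+1}=Z_j+Q^\flat$ and
\[
Q_{j+1}=e^{\ii G_j}(Z_j+Q_j)e^{-\ii G_j}-(Z_j+Q_j)-\int_0^1\big(e^{\ii sG_j}Q^\sharp e^{-\ii sG_j}-Q^\sharp\big)\,ds .
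\]
By Lemma \ref{l:comm},
\[
\|Q_{j+1}\|_{\kappa_{j+1}}\le8\eps^{-3/8}\|Q_j\|_{\kappa_j}\cdot5\eps^{3/4}\le\eps^{1/4}\|Q_j\|_{\kappa_j},
\]
which proves \eqref{ind} for $j+1$.

Let $H_\eff$ be $H_0$ plus the terms of $Z_{n_*}$ with $|S|\le n_*$, and let $W$ be the rest. Then (a) holds by construction, and
$\|W\|_{n_*/2}\le2\eps^{3/4}e^{-n_*^2/2}+\eps^{3/4+n_*/4}\le\eta$.
\end{proof}

\subsection{Tuning a Box}

For an admissible input we define the target
\[
\delta:=\eps^N(\im\beta/\zeta)^{1/2},\qquad\text{so that}\qquad\im\beta\le\eps^{115n}\le\delta\le\eps^{113n}.
\]

\begin{lemma}\label{l:tune}
Fix an admissible input. With probability at least $1-o(1)$ as $\eps\to0$, uniformly in the input, conditions \textnormal{(B.i)--(B.iii)} hold and the ballast and leaves can be chosen so that $\delta\le E\le2\delta$.
\end{lemma}
\begin{proof}
First reveal the fields on the clock spins, flags and spines, and assume (B.i)--(B.iii). We then reveal the ballast, and afterwards the leaves, one depth at a time. Neither $E$ nor $E^\infty$ depends on the fields of unattached leaves. Let $\rho_r$ be the value of $E-\delta$ once the ballast and the leaves at depths less than $r$ have been chosen. We arrange that
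\begin{equation}\label{rho}
\big|\rho_r-\tfrac12\alpha n\,\eps^{2r+2}\big|\le2\eps^{2r+2},\qquad1\le r\le r_*+1 .
\end{equation}

\emph{Ballast.} Let $\gamma$ be the value of $E-e_{j_0}$ with no ballast selected and no leaf attached. By Lemma \ref{l:loc}(i), selecting ballast of total excitation energy $s$ gives
\[
\big|\rho_1-\tfrac12\alpha n\eps^4-(t-s)\big|\le\eps^n,\qquad t:=e_0-\sum_{j\le j_0}w(c_j)+\gamma-\delta-\tfrac12\alpha n\eps^4 .
\]
The number $t$ is already known, and it lies in $[30n,116n]$. Apply Lemma \ref{l:subset} to the $Kn$ ballast spins, with $\xi=\eps^4$. Except with probability $\eps^4$, we obtain \eqref{rho} for $r=1$.

\emph{Leaves.} Assume \eqref{rho} for some $r\le r_*$. Conditionally on everything revealed so far, the variables $X_i$, $i\in I$, given by Lemma \ref{l:leaf} at depth $r$ are independent and spread. Attaching these leaves for $i\in I'$ lowers $E^\infty$ by exactly $\eps^{2r+2}\sum_{i\in I'}X_i$. By Lemma \ref{l:loc}(ii),
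\[
\Big|\rho_{r+1}-\rho_r+\eps^{2r+2}\sum_{i\in I'}X_i\Big|\le\eps^{2r+n}.
\]
Apply Lemma \ref{l:subset} with $\xi=\eps^2$ and $t=\eps^{-2r-2}\rho_r-\frac12\alpha n\eps^2$, which lies in $[\alpha n/4,\alpha n]$. Except with conditional probability $\eps^2$, we obtain \eqref{rho} for $r+1$.

The total probability of failure is at most $Ce^{-cn}+\eps^4+60n\eps^2$. At the end, $0\le\rho_{r_*+1}\le n\eps^{120n}\le\delta$.
\end{proof}

We call a box \emph{successful} if the procedure in this proof does not fail. Its \emph{output} is the pair $(e_N,\beta')$, where
\[
\beta':=\eps^2\mathsf G(b,b),\qquad\mathsf G:=(\sH_{\rm box}-\beta\kb aa)^{-1}.
\]

\begin{lemma}\label{l:green}
For a successful box, $\mathsf G$ exists, $\|\mathsf G\|\le\eps^{-115n}$, and $\im\beta'=\eps^2|\mathsf G(a,b)|^2\im\beta$. Moreover, the output is admissible.
\end{lemma}
\begin{proof}
The real part of $\sH_{\rm box}-\beta\kb aa$ is $\widehat\sH\ge\delta$. So $\mathsf G$ and $\widehat{\mathsf G}:=\widehat\sH^{-1}$ exist and have norm at most $1/\delta$. We have $E\le e_{j_0}\le E+\frac18$, and (B.iii) gives $40n\le e_N\le108n+1$.

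In this proof $\eps^{o(n)}$ stands for any quantity between $(Cn)^{-Cn}$ and $(Cn)^{Cn}$. Since $n\asymp\lambda$, this includes bounded powers of $\eps$, and such a quantity lies between $\eps^{n/2}$ and $\eps^{-n/2}$.

Put $T:=T_1+T_2$. On $\Omega\setminus\{o\}$ we have $\mathsf D\ge\frac14$. The restriction of $\widehat\sH$ to this set therefore has the inverse $\mathsf G'=\sum_{k\geq0}(\mathsf D^{-1}T)^k\mathsf D^{-1}$, where all matrices are restricted to $\Omega\setminus\{o\}$. The terms of this series have nonnegative entries, $\|\mathsf D^{-1}T\|\le q$, and $\|\mathsf G'\|\le8$. The Schur complement formula gives
\[
\widehat{\mathsf G}=\mathsf G'+\frac{\kb\varphi\varphi}{\mathsf s},\qquad\varphi:=|o\rangle+\mathsf G'T|o\rangle,\qquad\mathsf s:=\langle\varphi,\widehat\sH\varphi\rangle .
\]
Here $1\le\|\varphi\|^2\le2$, so $\mathsf s\ge E$ and $1/E=\|\widehat{\mathsf G}\|\le8+2/\mathsf s$. It follows that $\delta\le\mathsf s\le8\delta$.

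Let $v\in\{a,b\}$, and let $l$ be its distance from $o$ along the clock, so $l=j_0-1$ or $l=N-j_0$. Along the clock, with all probes at $0$, we have $\mathsf D\le116n$. Keeping only the direct path for a lower bound, and estimating the tail of the series for an upper bound, we get
\[
\Big(\frac{\eps}{116n}\Big)^l\le\varphi(v)\le2q^l .
\]
Likewise $0\le\mathsf G'(a,b)\le8q^{N-1}$. Since $N-j_0\ge106n$, we conclude that
\begin{equation}\label{Ghat}
\widehat{\mathsf G}(a,b)=\eps^{N}\eps^{o(n)}/\delta,\qquad0\le\widehat{\mathsf G}(b,b)\le9 .
\end{equation}

Put $\varkappa:=\im\beta\,\widehat{\mathsf G}(a,a)$, which lies in $[0,1]$. The resolvent identity gives
\[
\mathsf G(a,b)=\frac{\widehat{\mathsf G}(a,b)}{1-\ii\varkappa},\qquad\mathsf G(b,b)=\widehat{\mathsf G}(b,b)+\ii\im\beta\,\frac{\widehat{\mathsf G}(a,b)^2}{1-\ii\varkappa}.
\]
Taking imaginary parts proves the identity for $\im\beta'$. By \eqref{Ghat} and the definition of $\delta$,
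\[
\im\beta'=\im\beta\;\eps^{2N}\delta^{-2}\eps^{o(n)}=\zeta\eps^{o(n)},\qquad|\beta'|\le9\eps^2+\zeta\eps^{o(n)}\le\eps .
\]
So the output satisfies \eqref{adm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:chain}]
Index the boxes by $\Z^2$. Try the box $(0,0)$, entered from the left, with the admissible input $(50n,\ii\zeta)$. Then proceed through the diagonals $p_1+p_2=1,2,\dots$ of the first quadrant. A box is tried if its left or its lower neighbour is successful. One such neighbour, the left one if possible, becomes its parent, and the output of the parent is its input.

These inputs are admissible by Lemma \ref{l:green}, and they depend only on the fields in earlier diagonals. By Lemma \ref{l:tune}, conditionally on those fields, the trials on a diagonal succeed independently, each with probability $1-o(1)$. The set of successful boxes thus stochastically dominates the cluster of the origin in oriented site percolation of density $1-o(1)$. That cluster is infinite with positive probability \cite{Du}. In this case K\"onig's lemma yields an infinite path of successful boxes, each the parent of the next. The event that such a path exists from some starting box is invariant under translations by boxes. By ergodicity it has probability one.

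Let $\Omega_m,\sH_m,a_m,b_m,\beta_m$ be the objects belonging to the $m$-th box of the path. Then (b) follows from Lemma \ref{l:green}.

For (a), take the union of the programs of the first $M$ boxes. In the first box we omit step $1$ and let $c_1$ be flipped from the start. In the last box we omit the condition on $c_{N+1}$. A point of $\Omega_m$ stands for the configuration in which the earlier boxes are in their state $b$ and the later boxes are in their initial state. The only move that joins $\Omega_{m-1}$ to $\Omega_m$ is step $1$ of box $m$, and it joins $b_{m-1}$ to $a_m$. The energy $e_0$ of each box is the energy $e_N$ of its parent. So (a) follows from \eqref{prog}.

For (c), let $x_m$ be the switch of step $1$ of box $m$, and let $y_m$ be the site of the spin $c_1$ of that box. Let $A=\sigma^{(1)}_{x_m}$, and let $\Pi$ be the projection onto the flipped state of the spin at $y_{m'}$. On our invariant subspace, $\Pi=P_{m'}$. Take a vector $\psi$ in the range of $1-P_m$. In the state $A\psi$, step $1$ of box $m$ is switched off, so no later clock spin is ever flipped. With $\Pi(t):=e^{\ii tH_\Lambda}\Pi e^{-\ii tH_\Lambda}$, this means $\Pi(t)A\psi=0$. Hence
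\[
\|P_{m'}e^{-\ii t\sH}\psi\|=\|A\,\Pi(t)\psi\|=\|[A,\Pi(t)]\psi\| .
\]
Letting $\Lambda\uparrow\Z^d$ proves the inequality in (c). The geometric claims hold because each step of the path increases $p_1+p_2$ by one, and a box has side $100nL$.
\end{proof}

\section{Proof of Dynamical Consequences}\label{s:dyn}

\subsection{Slow Propagation}

\begin{proof}[Proof of Theorem \ref{t:up}]
All estimates below are uniform in $\Lambda$, so it suffices to work with $H_\Lambda$.

\emph{Step 1: the effective dynamics.} Partition $\Z^d$ into cubic \emph{blocks} of side $n_*$. For a set $Z$ of blocks, $|Z|$ is their number. Call a block \emph{bad} if it, or an adjacent block, contains a resonant site. By Lemma \ref{l:res}, a block is bad with probability at most $p:=(3n_*)^d\eps^{1/8}$, and blocks at mutual distances at least $5$ are independent. In particular, all connected components of bad blocks are almost surely finite.

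Let $Z$ be a finite connected set of blocks. Let $F$ be the union of $Z$ and all bad components that meet $Z$ or are adjacent to it. Let $\widetilde Z$ consist of $F$ and all blocks adjacent to $F$. We claim that
\begin{equation}\label{supp}
A\text{ supported in }Z\quad\Longrightarrow\quad e^{\ii tH_\eff}Ae^{-\ii tH_\eff}\text{ supported in }\widetilde Z\quad\text{for all }t .
\end{equation}
Write $H_\eff=H'+H''$, where $H'$ collects the terms that meet $F$. By Proposition \ref{p:nf}(a), each term lives on mutually adjacent blocks, and these are bad if the term is not diagonal. So $H'$ is supported in $\widetilde Z$. No bad block outside $F$ is adjacent to $F$. Hence the non-diagonal terms of $H'$ are supported in $F$, and the non-diagonal terms of $H''$ are supported outside $\widetilde Z$. It follows that $H''$ commutes with $H'$ and with $A$, which proves \eqref{supp}.

\emph{Step 2: the interaction picture.} Let $U(t)$ be the propagator generated by $e^{\ii sH_\eff}We^{-\ii sH_\eff}$. Then
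\[
e^{-\ii tH_\Lambda}=e^{-\ii tH_\eff}\,\mathcal U,\qquad\mathcal U:=\big(e^{\ii tH_\eff}Y^*e^{-\ii tH_\eff}\big)\,U(t)\,Y .
\]
Group the terms of $W$ and of $G_j$ according to the set $Z$ of blocks that their support meets, and put $\vartheta:=e^{-n_*/8}$. Since $|S|\ge|Z|$ and $n_*^d\le e^{n_*/4}$, Proposition \ref{p:nf} gives
\[
\|W_Z\|\le\eta\,\vartheta^{2|Z|},\qquad\|(G_j)_Z\|\le2^{-j-1}\vartheta^{2|Z|}.
\]
Rescale time in each factor of $\mathcal U$ and use \eqref{supp}. Then $\mathcal U$ is the propagator, over a time $T\le2+\eta|t|$, of a Hamiltonian $\sum_Z\Phi_Z(s)$ with $\Phi_Z(s)$ supported in $\widetilde Z$ and $\|\Phi_Z(s)\|\le\vartheta^{2|Z|}$.

\emph{Step 3: summing over chains.} Let $Z_x$ and $Z_y$ be the blocks containing $x$ and $y$. By \eqref{supp} and Lemma \ref{l:saw}, with $X=\widetilde Z_x$ and $X'=\widetilde Z_y$,
\[
\mathcal C(x,y,t)\le2e^{4+2\eta|t|}\sum_{\rm chains}\ \prod_{i=1}^k\vartheta^{2|Z_i|}.
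\]
To each chain associate the connected set $\mathcal G:=\widetilde Z_x\cup\widetilde Z_1\cup\dots\cup\widetilde Z_k\cup\widetilde Z_y$. It satisfies $|\mathcal G|\ge|x-y|/n_*$. Let $\mathsf b(\mathcal G)$ be the number of its bad blocks. Every block of $\mathcal G$ is within distance one of a bad block of $\mathcal G$ or of a block of $Z_x\cup Z_y\cup\bigcup_iZ_i$. Therefore
\[
\sum_i|Z_i|\ge3^{-d}|\mathcal G|-2-\mathsf b(\mathcal G).
\]
Let $\omega\in(0,1)$ be a constant, chosen below. For small $\eps$ we have $\vartheta\le\omega$. Since a chain is determined by the set $\{Z_i\}$, the chains with a given $\mathcal G$ contribute at most
\[
\omega^{3^{-d}|\mathcal G|-2-\mathsf b(\mathcal G)}\prod_{Z\subset\mathcal G\ {\rm connected}}\big(1+\vartheta^{|Z|}\big)\le e^{|\mathcal G|}\,\omega^{3^{-d}|\mathcal G|-2-\mathsf b(\mathcal G)} .
\]
Here we used that at most $C^k$ connected sets of size $k$ contain a given block. We obtain $\mathcal C(x,y,t)\le\Gamma_xe^{2\eta|t|-|x-y|/n_*}$, with
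\[
\Gamma_x:=2e^4\omega^{-2}\sum_{\mathcal G\ni Z_x\ {\rm connected}}e^{2|\mathcal G|}\,\omega^{3^{-d}|\mathcal G|-\mathsf b(\mathcal G)} .
\]
Split the blocks into $5^d$ sublattices of independent blocks and apply H\"older's inequality. For small $\eps$ this gives
\[
\mathbb E\,\omega^{-\mathsf b(\mathcal G)}\le\big(1+p\,\omega^{-5^d}\big)^{|\mathcal G|}\le2^{|\mathcal G|}.
\]
So $\mathbb E\,\Gamma_x\le C$ if $\omega$ is a small constant depending on $d$. Since $n_*\le\lambda$ and $2\eta\lambda\le e^{-c\lambda^2}$, this proves (i).

\emph{Step 4: frozen spins.} Except with probability $(2n_*+1)^d\eps^{1/8}\le\eps^{1/9}$, the ball $B_{n_*}(x)$ contains no resonant site. In that case $[H_\eff,N_x]=0$. Both $\|YN_xY^*-N_x\|$ and $\|Y^*N_xY-N_x\|$ are at most $2\sum_j\|G_j\|_0\le4\eps^{3/8}$, and $\|[W,N_x]\|\le2\eta$. Hence $\|\tau_t(N_x)-N_x\|\le8\eps^{3/8}+2\eta|t|$, which proves (ii).
\end{proof}

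\subsection{Ballistic Propagation}

\begin{proof}[Proof of Theorem \ref{t:low}]
We use the chain of Proposition \ref{p:chain}, with $M$ large.

\emph{Step 1: a bounded solution carrying a current.} Define $z_1:=1$ and $z_{m+1}:=z_m/(\eps\mathsf G_m(a_m,b_m))$. The denominator is nonzero by (b). On $\Omega_m$ define $u_m:=\eps z_{m+1}\mathsf G_m|b_m\rangle$, and put $u:=\bigoplus_mu_m$. Then
\[
u(a_m)=z_m,\qquad\eps u(b_{m-1})=\beta_mz_m,\qquad(\sH_m-\beta_m\kb{a_m}{a_m})u_m=\eps z_{m+1}|b_m\rangle .
\]
So $\sH u=0$ on $\Omega_m$ for $1<m<M$. By (b), $|z_m|^2\im\beta_m=\zeta$ for all $m$. This implies $|z_m|\le\eps^{-n/2}$, and therefore
\begin{equation}\label{u}
\|u_m\|\le\zeta^{-1},\qquad\eps\im\big(\overline{u(a_m)}\,u(b_{m-1})\big)=\zeta .
\end{equation}

\emph{Step 2: a moving wave packet.} Put $\chi_m:=\min\{1,\,4(m-1)/M,\,4(M-m)/M\}$, and let $\phi:=\chi_m\overline{u_m}$ on $\Omega_m$. Define the position $\mathsf X:=\sum_{m=2}^MP_m$ and the current
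\[
\mathsf J:=\ii[\sH,\mathsf X]=\ii\eps\sum_{m=2}^M\big(\kb{a_m}{b_{m-1}}-\kb{b_{m-1}}{a_m}\big),\qquad\|\mathsf J\|\le1 .
\]
The matrix $\sH$ is real, $\chi_1=\chi_M=0$, and $|\chi_m-\chi_{m-1}|\le4/M$. So \eqref{u} gives
\[
\|\phi\|^2\le\frac M{\zeta^2},\qquad\|\sH\phi\|^2\le\frac1{M\zeta^2},\qquad\langle\phi,\mathsf J\phi\rangle=2\zeta\sum_{m=2}^M\chi_{m-1}\chi_m\ge\frac{\zeta M}2 .
\]
Let $\phi_t:=e^{-\ii t\sH}\phi$ and $T:=\zeta^3M/8$. Since $\|\phi_t-\phi\|\le t\|\sH\phi\|$, for $0\le t\le T$ we have
\[
\langle\phi_t,\mathsf J\phi_t\rangle\ge\frac{\zeta M}2-\frac{2t}{\zeta^2}\ge\frac{\zeta M}4 .
\]
Integrate in time and normalize. With $\psi_t:=\phi_t/\|\phi\|$,
\begin{equation}\label{disp}
\langle\psi_T,\mathsf X\psi_T\rangle-\langle\psi_0,\mathsf X\psi_0\rangle\ge\zeta^3T/4=\zeta^6M/32 .
\end{equation}

\emph{Step 3: a large commutator.} Put $l:=\lfloor\zeta^6M/64\rfloor$ and
\[
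\gamma:=\max_{2\le m\le M-l}\|P_{m+l}e^{-\ii T\sH}(1-P_m)\| .
\]
Then $\|P_{m+l}\psi_T\|\le\|P_m\psi_0\|+\gamma$, so $\|P_{m+l}\psi_T\|^2\le\|P_m\psi_0\|^2+3\gamma$. Summing over $m$, we see that the left side of \eqref{disp} is at most $l+3\gamma M$. Hence $\gamma\ge\zeta^6/192$.

By Proposition \ref{p:chain}(c), for every large $M$ there is $m\le M$ with
\[
\mathcal C(x_m,y_{m+l},T)\ge\zeta^6/192,\qquad|x_m-y_{m+l}|\ge l\ge\zeta^3T/9 .
\]
As $M\to\infty$, $l$ grows linearly in $M$ while $|x_m|=O(M)$. Finally, $\zeta=e^{-116n\lambda}\ge e^{-C\lambda^2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
The sum $\sum_x\Gamma_x(1+|x|)^{-d-1}$ has finite expectation. So, almost surely, $\Gamma_x$ grows at most polynomially in $|x|$, and Theorem \ref{t:up}(i) gives \eqref{vlr} for every $v>v_\eps$. The sequences in Theorem \ref{t:low} violate \eqref{vlr} for every $v\le e^{-C\lambda^2}$.
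\end{proof}

\appendix
\section{Proof of Lemmas \ref{l:saw} and \ref{l:subset}}

\subsection{Proof of Lemma \ref{l:saw}}

For a set $\mathcal I$ of indices, let $B^{\mathcal I}(s)$ solve
\[
\partial_sB^{\mathcal I}=-\ii\Big[\sum_{i\in\mathcal I}\Phi_i(s),B^{\mathcal I}\Big],\qquad B^{\mathcal I}(T)=B .
\]
When $\mathcal I$ contains all indices, $B^{\mathcal I}(0)=\mathcal U^*B\,\mathcal U$. If $X$ meets $X'$, we use the trivial bound $\|[A,B^{\mathcal I}(s)]\|\le2\|A\|\|B\|$.

Otherwise, let $\mathcal I'$ consist of those $i\in\mathcal I$ for which $X_i$ misses $X$. Then $[A,B^{\mathcal I'}(s)]=0$. Duhamel's formula for $B^{\mathcal I}-B^{\mathcal I'}$ gives
\[
\|[A,B^{\mathcal I}(s)]\|\le2\|A\|\sum_{i\in\mathcal I\setminus\mathcal I'}\int_s^T\|[\Phi_i(s'),B^{\mathcal I'}(s')]\|\,ds' .
\]
Repeat the argument with $(\Phi_i(s'),X_i,\mathcal I')$ in place of $(A,X,\mathcal I)$. The index set shrinks at each step, so the iteration ends. The sequences that it produces are chains, and a chain of length $k$ comes with the factor $(2T)^k/k!\le e^{2T}$.

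In a chain, $i_1$ is the only index whose set meets $X$, $i_2$ is the only other index whose set meets $X_{i_1}$, and so on. So the set of indices determines the chain. \qed

\subsection{Proof of Lemma \ref{l:subset}}

We use the following theorem of Lueker \cite[Theorem 2.4 and Corollary 2.5]{Lu}. \emph{There is an absolute constant $C$ with this property. If $0<\xi<\frac12$, $k\ge C\log(1/\xi)$, and $Y_1,\dots,Y_k$ are independent and uniform on $[-1,1]$, then with probability at least $1-\xi$ every number in $[-\frac12,\frac12]$ is within $\xi$ of a subset sum of the $Y_i$.}

Put $Q:=65$, $\ell:=1/(2Q)$, $\alpha:=1/(8Q^3)$ and $k:=\lfloor m\min(\theta/Q,\frac12)\rfloor$. Every interval of length $1/Q$ in $[0,Q]$ contains one of the $2Q^2$ intervals $[s\ell,(s+1)\ell]$. So at least $k/(2Q^2)$ of the variables $X_1,\dots,X_k$ have laws that dominate $Q^{-1}$ times the Lebesgue measure on one common interval of length $\ell$. Arrange these variables in disjoint pairs $(X,X')$.

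The law of $Y:=X-X'$ dominates $\ell/(2Q^2)$ times the Lebesgue measure on $[-\frac\ell2,\frac\ell2]$. On an enlarged probability space we can therefore mark each pair independently with probability $\ell^2/(2Q^2)$, in such a way that, given the marks, the marked differences are independent and uniform on $[-\frac\ell2,\frac\ell2]$. Except with probability $e^{-cm}$, at least $cm$ pairs are marked, where $c$ depends on $\theta$.

Split the marked pairs into $g:=4Q/\ell$ groups of nearly equal size. Apply Lueker's theorem to each group, after rescaling, with $\xi/(2g)$ in place of $\xi$. Except with probability $\xi/2$, every number in $[-Q,Q]$ is then within $\xi$ of a subset sum of the differences $Y$.

Let $\Sigma$ be the sum of $X'$ over all pairs, so that $0\le\Sigma\le kQ\le t$. Adding a subset sum of the $Y$ to $\Sigma$ gives a subset sum of $X_1,\dots,X_k$.

Each of the remaining $m-k\ge m/2$ variables has mean at least $1/(2Q^3)$. Except with probability $e^{-cm}$, their total exceeds $\alpha m\ge t-\Sigma$. In that case one of their partial sums is within $Q$ of $t-\Sigma$, and the differences $Y$ correct the remaining error up to $\xi$. The total probability of failure is at most $2e^{-cm}+\xi/2\le\xi$ if $C_\theta$ is large. \qed

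\end{document}
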